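\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\overline{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\supp}{supp}

\title[Delegation to a possibly misaligned AI]{The Frontier of Delegation to a Possibly Misaligned AI in Arbitrary Finite Decision Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

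\begin{document}

\begin{abstract}
A designer picks the attributes that an AI may use, without knowing whether the AI will try to help or to harm. Fudenberg and Liang found the efficient frontier of worst-case and best-case payoffs for two actions, two types and symmetric stakes. We remove all three restrictions. With two actions, we give the frontier in closed form for every integrable distribution of treatment effects. With $m$ actions, $n$ types and arbitrary payoffs, the frontier is a polygonal chain generated by attributes with at most $\min\{m,2n-1\}$ values, and this number is best possible for every $m$ and $n$. The chain can be computed in polynomial time when either $m$ or $n$ is bounded. In general, even deciding whether to consult the AI is $\Sigma_2^p$-complete.
\end{abstract}

\maketitle

\section{Introduction}

Detailed patient data let a well-meaning AI match patients to treatments. The same data let a hostile AI mismatch them. \citet{FL25} study this tradeoff for a designer who chooses how the population is divided into cells, asks the AI how outcomes vary across the cells, and can check the answer only against population averages. Their main theorem describes the efficient combinations of worst-case and best-case payoffs for a single treatment that either helps or harms by one unit. Within a subgroup, the frontier joins a \emph{trust point} to a \emph{distrust point}, with at most one \emph{hedge point} in between. They leave general types and payoffs as an open question, which we take up here.

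To see what is involved, suppose that there are three drugs, that each patient responds to exactly one, and that the response rates are $55\%$, $30\%$ and $15\%$. Without advice the designer cures $55\%$ of the patients. Cells of sizes $55\%$, $30\%$ and $15\%$ allow an aligned AI to cure everyone, and a misaligned AI to cure no one. Now suppose that the designer pools just over $75\%$ of the patients. More than $30\%$ of the population must then be pooled patients who respond to the first drug, so no consistent report can change the drug given to the pool. Dividing the remaining patients in the ratio $2:1$ gives a cure rate of about $80\%$ at best and $30\%$ at worst. These three designs turn out to generate the whole frontier.

Section \ref{sec:model} sets out the model. Section \ref{sec:benchmark} solves two classes of problems in closed form: two actions with an arbitrary distribution of treatment effects, and matching any number of treatments to types, as in the example. Each class contains Fudenberg and Liang's problem.

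Section \ref{sec:general} contains our main results, which cover every finite decision problem. With $m$ actions and $n$ types, the frontier is a polygonal chain generated by designs with at most $\min\{m,2n-1\}$ cells per subgroup. For every $m$ and $n$, some problem requires that many. Thus the designer may want almost twice as many cells as full information needs. The frontier can be computed in polynomial time if either $m$ or $n$ is bounded. Without such a bound no comparably tractable description is possible, under standard complexity assumptions. In the original model, consulting the AI is worthwhile exactly when the weight on the worst case is below $1/2$. In general, for any fixed rational weight in $(0,1)$, this question is complete for the second level of the polynomial hierarchy.

Section \ref{sec:instruments} lets the designer also impose informativeness bounds or quotas. Proofs are in the appendices.

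\section{Related Literature}

\textbf{Misaligned advice.} We take from \citet{FL25} the model, the aggregation of subgroups by Minkowski sums, and the idea of merging cells to which the aligned AI assigns the same action. They remark that this last idea extends to more actions, so the upper bound of $m$ cells is essentially theirs. Later versions of their paper \citep{FL26} add constraints on treatment rates and obtain one-sided optimal informativeness bounds, again for a binary treatment problem.\footnote{Our description of the later versions rests on their abstracts and on the account in \citet{DS26}. Numbered results refer to the September 2025 version.} \citet{DS26} study a possibly adversarial adviser in general decision problems. There the adviser's information structure is known, and the decision maker designs a response to messages.

\textbf{Methodology.} Distributions with fixed marginals also underlie credible persuasion \citep{LL24}. \citet{DELZ24} characterize the action distributions that some information structure can induce; up to tie-breaking, these form our set $\OO$. In Bayesian persuasion \citep{KG11}, $\min\{m,n\}$ signals suffice, and an explicitly given problem is a linear program \citep[see][]{DX16}. Our results show that the present problem differs in both respects. NP-hardness results for other informational problems include \citet{GS26} on feature highlighting and \citet{B26} on the value of information. The latter, like ours, use a covering problem.

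\section{Model}\label{sec:model}

\subsection{Environment}
There is a set $\A$ of $m$ actions, a set $\Y$ of $n$ types, and a payoff function $u:\A\times\Y\to\mathbb{R}$. Patients belong to finitely many subgroups $x_0$. The designer knows each subgroup's share $\mu_{x_0}$ and its type distribution $p_{x_0}$. At any belief, the designer takes the first optimal action in a fixed ordering of $\A$.

\subsection{Delegation to AI}
The designer chooses the distribution of a finitely supported attribute $X_1$ within each subgroup. This divides the subgroup into \emph{cells} of known positive masses. We call the choice a \emph{design} and denote it by $\mu$. A joint distribution of cells and types is \emph{admissible} if it agrees with $\mu$ and with every $p_{x_0}$.

The true distribution $P^*$ and the AI's report $P$ are both admissible. In each cell the designer takes the action prescribed by the reported conditional distribution. Let $U(P,P^*)$ be the resulting expected payoff under $P^*$.

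\subsection{Best and Worst Payoffs}
Define
\[
\lv(\mu)=\inf_{P,P^*}U(P,P^*),\qquad \uv(\mu)=\sup_{P,P^*}U(P,P^*).
\]
A designer with weight $\alpha$ on the worst case maximizes $\Lambda_\alpha=\alpha\lv+(1-\alpha)\uv$.

\begin{definition}[Efficient Frontier]
For bounded $S\subseteq\mathbb{R}^2$, let $\Fr(S)$ be the set of undominated points in the closed convex hull of $S$. The \emph{efficient frontier} is $\Fr(S)$ for the set $S$ of all pairs $(\lv(\mu),\uv(\mu))$.\footnote{This is the set computed in the proofs of \citet{FL25}. Their definition takes the closure after removing dominated points.} A design \emph{implements} its payoff pair. A point is \emph{limit-implemented} by a convergent sequence of designs whose payoff pairs tend to it.
\end{definition}

Admissibility is imposed separately in each subgroup, and payoffs add. So the feasible set is the $\mu_{x_0}$-weighted Minkowski sum of the subgroup feasible sets, and $\Lambda_\alpha$ is maximized one subgroup at a time. Unless we say otherwise, we therefore consider one subgroup with a full-support prior $p$. The action taken at $p$ is the \emph{default}. If $d$ is its expected payoff, a single cell implements the \emph{distrust point} $D=(d,d)$.

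\section{Benchmark Cases}\label{sec:benchmark}

\subsection{Two actions}\label{sec:two}
Let $m=2$. In this subsection the type space is arbitrary and payoffs need only be integrable. Let $Z$ be the gain from switching a patient from the default to the other action, and put
\[
c=-\E Z\ge0,\qquad s=\Pr(Z>0),\qquad V=\E\max\{Z,0\}.
\]
If $s=0$ the frontier is $\{D\}$, so assume $s>0$.

\begin{definition}[Best and Worst Targeting]
Let $Q$ be the quantile function of $Z$. The largest gain and the largest loss from switching a fraction $q$ of the patients are
\[
g(q)=\int_{1-q}^1Q(t)\,dt,\qquad \ell(q)=-\int_0^qQ(t)\,dt=c+g(1-q).
\]
Let $h$ be the smallest solution of $\ell(h)=c$, and let $R=D+(-c-V,V)$.
\end{definition}

\begin{theorem}\label{thm:two}
With two actions, the efficient frontier is
\[
\Fr\Big(\{R\}\cup\big\{D+(-\ell(q),g(q)):0\le q\le\min\{s,h\}\big\}\Big).
\]
For $q<h$, the point of the curve indexed by $q$ is implemented by $X_1\sim\Ber(q)$. If $h\le s$, the endpoint $q=h$ is limit-implemented. If $h<s$, the point $R$ is implemented by $X_1\sim\Ber(s)$; otherwise $R$ may be omitted.
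\end{theorem}

The designer can enlarge a rare cell until the potential loss on it reaches $c$, the cost of switching everybody. Past that size, the AI can credibly recommend switching the other cell instead, and the loss jumps to $c$ plus the best-case gain.

\begin{example}
Let $Z=1$ with probability $s\le1/2$ and $Z=-1$ otherwise. Then $c=h=1-2s$, and $g(q)=\ell(q)=q$ along the curve. The condition $h<s$ reads $s>1/3$. We recover Lemma 1 of \citet{FL25} and, after summing over subgroups, their Theorem 1.
\end{example}

\begin{example}
Let $Z$ be normal with mean $-c<0$ and variance one. Write $\Phi$ for the standard normal distribution function and $z_q=\Phi^{-1}(1-q)$. The derivative of $\Lambda_\alpha$ along the curve is $(1-2\alpha)z_q-c$. For $\alpha<1/2$, the designer thus compares $R$ with the single point
\[
q=\min\Big\{h,\ \Phi\Big(\frac{-c}{1-2\alpha}\Big)\Big\}.
\]
For $\alpha$ close to $1/2$ this point wins, and the optimal cell shrinks continuously as $\alpha$ rises.
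\end{example}

\subsection{Matching treatments to types}
Let $\A=\Y=\{1,\dots,n\}$ with $n\ge2$, and let $u(a,y)=\one\{a=y\}$. Label the types so that $p_1\ge p_2\ge\dots\ge p_n$. Then $D=(p_1,p_1)$.

\begin{proposition}\label{prop:match}
Let $h=p_1-p_2$.
\begin{itemize}
\item[(a)] If $p_1\le1/2$, the frontier is the segment from $(0,1)$ to $D$.
\item[(b)] If $p_1>1/2$ and $h<1-p_1$, it consists of the segments from $(0,1)$ to $H=(p_2,2p_1-p_2)$ and from $H$ to $D$.
\item[(c)] If $h\ge1-p_1$, it is the segment from $(2p_1-1,1)$ to $D$.
\end{itemize}
\end{proposition}

For $n=2$ this is again Fudenberg and Liang's problem, up to a constant added to expected payoffs. The proposition shows that their single hedge point survives with any number of treatments, and that it occurs when one type has a majority but not a large lead.

\section{General Case}\label{sec:general}

\subsection{The efficient frontier}
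For $\nu\in\Delta(\A)$, let $b(\nu)$ and $w(\nu)$ be the largest and smallest values of $\E u(A,Y)$ over couplings of $A\sim\nu$ and $Y\sim p$. Let $\OO$ be the set of $\nu$ that have a coupling in which the designer, on learning that $A=a$, takes action $a$ for every $a\in\supp\nu$. For a map $f$ into $\A$, write $f\nu$ for the image of a distribution $\nu$ under $f$.

\begin{theorem}\label{thm:main}
Consider any problem with $m$ actions and $n$ types, and let
\[
K=\min\{m,\,2n-1\}.
\]
\begin{itemize}
\item[(a)] Every design is weakly dominated by a design with at most $K$ cells, whose best case is attained with at most $n-1$ cells containing more than one type.
\item[(b)] The efficient frontier is
\[
\Fr\Big\{\Big(\min_{f:\A\to\A,\ f\nu\in\OO}w(f\nu),\ b(\nu)\Big):\nu\in\Delta(\A),\ |\supp\nu|\le K\Big\}.
\]
It is a finite chain of segments from a trust point, whose best case is the full-information payoff, to $D$. Each vertex is limit-implemented by designs with at most $K$ cells. With several subgroups, the frontier starts at the weighted sum of the trust points and follows the weighted subgroup segments from flattest to steepest.
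\item[(c)] The number $K$ is best possible. For all $m,n\ge2$ there are a problem of that size and a weight $\alpha\in(0,1)$ for which the supremum of $\Lambda_\alpha$ over designs with fewer than $K$ cells is strictly below its supremum over all designs.
\end{itemize}
\end{theorem}

Since $\Lambda_\alpha$ is linear, the loss in (c) cannot be avoided by randomizing over smaller designs. Already with two types and three actions, binary attributes can be strictly suboptimal.

\subsection{Computing the frontier}
Suppose that the priors and the payoff table are listed explicitly as rational numbers. Recall that $\Sigma_2^p$ is the class of questions of the form ``is there an $x$ such that for all $y$\,\dots?'', where $x$ and $y$ have polynomial length and the final condition can be checked in polynomial time.

\begin{theorem}\label{thm:complexity}
\leavevmode
\begin{itemize}
\item[(a)] If $\min\{m,n\}$ is bounded by a constant, the vertices of the frontier can be computed in polynomial time.
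\item[(b)] Fix any rational $\alpha\in(0,1)$. Deciding whether some design is strictly better than distrust under $\Lambda_\alpha$ is $\Sigma_2^p$-complete.
\item[(c)] For some constant $\eps_0>0$, approximating $\sup_\mu\Lambda_{1/2}$ within $\eps_0$ is NP-hard, even with a uniform prior and payoffs in $\{-1,0,1\}$.
\end{itemize}
\end{theorem}

By (b), unless the polynomial hierarchy collapses, neither the optimality of distrust nor its suboptimality always has a short, efficiently checkable certificate. Part (c) shows that the problem stays hard without very rare types, large stakes or a demand for high precision.

\subsection{Proof Approach}

\textbf{1) Why $2n-1$ cells suffice.} The best case is attained at a vertex of a transportation polytope, where at most $n-1$ cells mix types. The other cells can be merged into at most $n$, and merging never helps the misaligned AI.

\textbf{2) Why they can be needed.} We give each of $n-1$ rare types a mild and an aggressive treatment. The misaligned AI can use the patients of a rare type to justify aggressive treatment of a small cell or mild treatment of almost everyone, but not both. A designer who is exposed to the second lie can accept some exposure to the first at no extra cost. They do so by providing each rare type with two cells: a small one for aggressive treatment, and one just too large for it. The common type takes one further cell.

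\textbf{3) Why the problem is hard.} We build a problem in which cells of different orders of magnitude unlock different actions. The designer in effect selects a set of items, and the misaligned AI then solves a covering problem with them. These two choices encode the two quantifiers of a Boolean formula.

\section{Informativeness Bounds and Quotas}\label{sec:instruments}

Return to the setting of Section \ref{sec:two}. Suppose that the designer also chooses a closed interval containing $-c$, and that $\E[Z\mid X_1]$ must lie in it under both the true and the reported distribution. With binary types, this is the restriction in Section 6 of \citet{FL25}. Define
\[
\ell^*(q)=\frac{q}{1-q}\big(c+g(q)\big).
\]

\begin{proposition}\label{prop:bounds}
When the designer chooses both the design and the interval, the efficient frontier is
\[
\Fr\Big(\{R\}\cup\big\{D+(-\ell^*(q),g(q)):0\le q\le s,\ \ell^*(q)\le c\big\}\Big).
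\]
A point of the curve with $\ell^*(q)<c$ is implemented by $X_1\sim\Ber(q)$ and the one-sided bound $\E[Z\mid X_1]\ge-(c+g(q))/(1-q)$.
\end{proposition}

For $Z=\pm1$, the curve is $D+(-q(c+q)/(1-q),\,q)$ for $q\le\min\{s,\sqrt{c^2+c}-c\}$. This extends Proposition 3 of \citet{FL25}, which assumes that at most a third of the patients need treatment, to every prior. It does not use the rate constraints of \citet{FL26}.

Now suppose instead that, in a general finite problem, the designer can impose any action distribution $\nu$ as a quota and so obtain the pair $(w(\nu),b(\nu))$.

\begin{proposition}\label{prop:quota}
Every quota is weakly dominated by a lottery over quotas that each use at most $\min\{m,n\}$ actions.
\end{proposition}

The additional cells in Theorem \ref{thm:main}(c) are therefore due to the misaligned AI's ability to change how often each action is taken.

\section{Conclusion}

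The frontier has a closed form for two actions and for matching problems. For every finite problem it is a polygonal chain generated by $\min\{m,2n-1\}$ cells, and it is tractable when either dimension is small. Two questions remain. Our hard instances have no order structure, and we do not know the complexity of ordered problems such as the choice of a dose. We have also kept the assumption that the AI is either fully aligned or fully opposed, on which the merging argument depends.

\appendix

\section{Preliminaries}

To show that $\Fr(S)=\Fr(S')$, it suffices to show that every point of either set is weakly dominated by a point in the closed convex hull of the other. We use this fact, and the next lemma, throughout.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(i)] The set of beliefs at which a given action is taken is convex.
\item[(ii)] Merging cells weakly raises $\lv$ and weakly lowers $\uv$. In particular, $\lv\le d\le\uv$.
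\item[(iii)] With $f$ ranging over maps from cells to actions,
\[
\uv(\mu)=\max_f b(f\mu),\qquad \lv(\mu)=\min_{f:\,f\mu\in\OO}w(f\mu).
\]
The best case is attained with a truthful report. Merging cells that receive the same action in the best case leaves $\uv$ unchanged.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An action is taken exactly when it is weakly better than all actions and strictly better than all earlier ones. These conditions are linear.

(ii) A report and a true distribution for the merged design can be lifted to the original design, by giving each cell the conditional distribution of its block. This preserves the payoff.

(iii) For fixed $f$, admissible distributions generate exactly the couplings of $f\mu$ and $p$. By (i) and lifting, some report induces $f$ if and only if $f\mu\in\OO$. Under any true distribution the truthful report does at least as well as every $f$, so this constraint can be dropped in the best case. Merging cells on which $f$ is constant preserves $f\mu$.
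\end{proof}

\section{Proofs for Sections \ref{sec:benchmark} and \ref{sec:instruments}}

\subsection{Proof of Theorem \ref{thm:two}}
The function $g$ is continuous and concave, with $g(0)=0$, maximum $g(s)=V>0$, and $g(1)=-c$. So it has a unique zero in $(s,1]$, which is $1-h$. It is positive on $(0,1-h)$ and negative on $(1-h,1]$. The function $\ell$ is nondecreasing on $[0,1-s]\supseteq[0,h]$, and $0\le\ell\le c+V$.

Let $E$ be a union of cells with mass $q\in(0,1)$. Over admissible distributions, $\E[Z\one_E]$ ranges over $[-\ell(q),g(q)]$. Each value can be attained with a common conditional distribution on the cells of $E$ and another on the cells of $E^c$. Hence, if $g(q)>0$, some report makes the designer switch exactly $E$. If $g(q)<0$, no report makes the designer switch all of $E$.

\emph{Implementation.} Take $\Ber(q)$ with $0<q<h$ and $q\le s$. The cell of mass $q$ can be switched. The other cannot, since $g(1-q)<0$. The payoff pair is thus $D+(-\ell(q),g(q))$. Continuity gives the endpoint $q=h$, which is just $D$ if $h=0$.

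If $h<s$, then $g(s)$ and $g(1-s)$ are both positive, so either cell of $\Ber(s)$ can be switched. By Lemma \ref{lem:basic}(i), they cannot be switched together. The best gain is $V$ and the worst loss is $\ell(1-s)=c+V$, so $R$ is implemented. If $s\le h$, the point $q=s$ of the curve weakly dominates $R$.

\emph{Upper bound.} Consider any design. If $\uv=d$, it is weakly dominated by $D$. Otherwise $\uv=d+g(q)$, where $q\in(0,1-h)$ is the mass of a union $E$ of cells.

If $q\le h$, switching $E$ can cause the loss $\ell(q)$. The design is then weakly dominated by the point of the curve indexed by $\min\{q,s\}$.

If $q>h$, then $g(1-q)>0$. The AI can switch exactly $E^c$ and cause the loss $\ell(1-q)=c+g(q)$. Put $\theta=g(q)/V\le1$. Since $\theta(c+V)\le c+g(q)$, the design is weakly dominated by $\theta R+(1-\theta)D$. \qed

\subsection{Proof of Proposition \ref{prop:match}}
For every $\nu$ and every $i$,
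\begin{equation}\label{eq:match}
b(\nu)\le1-|\nu_i-p_i|,\qquad w(\nu)=\max\{0,\max_j(\nu_j+p_j-1)\}.
\end{equation}
The bound on $b$ and the lower bound on $w$ are immediate. If $\nu_j+p_j\le1$ for all $j$, Hall's condition gives a coupling with no matches. If $\nu_j+p_j>1$, assigning only type $j$ to the actions other than $j$ attains the lower bound.

\emph{Implementation.} The design with cell masses $p_1,\dots,p_n$ weakly dominates $(0,1)$. For $0<q<h$ with $q\le1-p_1$, take one cell of mass $1-q$ and cells of masses $qp_i/(1-p_1)$ for $i\ge2$. Every admissible distribution puts mass at least $p_1-q>p_2$ of type 1 in the first cell. That cell therefore receives action 1, and $\lv\ge p_1-q$. Filling cell $i\ge2$ with type $i$ gives $\uv\ge p_1+q$.

\emph{Upper bound.} Take any design, and let $\nu\in\OO$ be its best-case action distribution. Then $0\le\lv\le\min\{p_1,w(\nu)\}$ and $\uv=b(\nu)\le1$. If $w(\nu)=0$, the pair is weakly dominated by $(0,1)$. Otherwise $w(\nu)=\nu_i+p_i-1>0$ for some $i$, and \eqref{eq:match} gives $\lv+\uv\le2p_i$. When $p_1\le1/2$, the pair thus lies weakly below the segment from $(0,1)$ to $D$. This proves (a).

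Let $p_1>1/2$. Now every pair with $\lv+\uv\le1$ lies weakly below that segment, which settles the case $i\ne1$. Let $i=1$ and $q=1-\nu_1<1$. If $q\le h$, the pair is weakly dominated by $(p_1-q',p_1+q')$ with $q'=\min\{q,1-p_1\}$.

Suppose $q>h$. Merge the cells into two blocks, of masses $1-q$ and $q$. Since $\sum_j\min\{p_j,p_2\}=1-h>1-q$, some report makes type 2 strictly most likely in the first block. By Lemma \ref{lem:basic}(i), the second block then receives an action other than 2. So \eqref{eq:match} gives
\[
\lv\le\max\{0,\ p_2-q,\ q+p_1-1\},\qquad \uv\le\min\{1,\ p_1+q,\ 2-q-p_1\}.
\]
Adding corresponding terms yields $\lv+\uv\le1$.

The frontier is therefore generated by $(0,1)$ and the points $(p_1-q,p_1+q)$ with $0\le q\le\min\{h,1-p_1\}$. This gives (b) and (c). \qed

\subsection{Proof of Proposition \ref{prop:bounds}}
\emph{Upper bound.} Fix a design, an interval, and a true distribution $P^*$ under which the truthful report gains $G>0$. It suffices to dominate $(\lv,d+G)$. Let $E$ be the switched set, with mass $q\in(0,1)$. Let $\pi^+$ and $\pi^-$ be the type distributions on $E$ and $E^c$. Their means of $Z$ are $G/q$ and $-(c+G)/(1-q)$, and every mixture of them respects the interval.

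If $q\le1/2$, let $P'$ assign $\pi^-$ to $E$ and the remaining mixture to $E^c$. Reporting $P^*$ when the truth is $P'$ causes the loss $L=q(c+G)/(1-q)$. If $L\le c$, choose $q'\le\min\{q,s\}$ with $g(q')=G$. Then $\ell^*(q')\le L$, so the point indexed by $q'$ weakly dominates. If $L>c$, then $\E_{P'}[Z\one_{E^c}]=L-c>0$, so the report $P'$ switches exactly $E^c$.

If $q>1/2$, the report that assigns $\pi^+$ to $E^c$ and the remaining mixture to $E$ also switches exactly $E^c$. In these last two cases the loss under $P^*$ is $c+G$. As in the proof of Theorem \ref{thm:two}, a mixture of $D$ and $R$ weakly dominates.

\emph{Implementation.} Let $0<q\le s$ and $\ell^*(q)<c$, which forces $q<1/2$. The stated bound allows the gain $g(q)$. It also ensures that the cell $E$ of mass $q$ satisfies $\E[Z\one_E]\ge-\ell^*(q)>-c$. So $E^c$ is never switched and the loss is at most $\ell^*(q)$, with equality under $P'$. Since $\ell^*$ is continuous and strictly increasing on $[0,s]$, a point with $\ell^*(q)=c$ is a limit of such points or equals $D$. Finally, $\Ber(s)$ with no bounds weakly dominates $R$. \qed

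\subsection{Proof of Proposition \ref{prop:quota}}
Let $\pi_a$ be the type distribution given $a$ in a coupling that attains $b(\nu)$. The nonnegative vectors $\nu'$ on $\supp\nu$ with $\sum_a\nu'_a\pi_a=p$ form a polytope that contains $\nu$. Its vertices $\nu^i$ are distributions with at most $n$ positive entries. Write $\nu=\sum_i\theta_i\nu^i$ as a convex combination. Using the same $\pi_a$ for each $\nu^i$ gives $\sum_i\theta_ib(\nu^i)\ge b(\nu)$. Mixing the worst couplings gives $\sum_i\theta_iw(\nu^i)\ge w(\nu)$. \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{Part (a)}
Among the designs obtained from $\mu$ by merging cells without changing $\uv$, take one with the fewest cells, say $k$. It weakly dominates $\mu$. Choose an action map $f$ and a true distribution $P^*$ that attain its best case, with $P^*$ a vertex of the polytope of admissible distributions. By minimality $f$ is injective, so $k\le m$.

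The marginal constraints have rank $k+n-1$, so $P^*$ has at most $k+n-1$ positive entries. Each cell has at least one. Hence at most $n-1$ cells contain more than one type. Two cells that contain only the same type could be merged without lowering $\uv$, so there are at most $n$ other cells. Thus $k\le2n-1$.

\subsection{Part (b)}\label{app:polygon}
Regard $\nu\in\Delta(\A)$ as a design with one cell for each action in its support. By Lemma \ref{lem:basic}, its worst case is the displayed minimum and its best case is at least $b(\nu)$. Conversely, labeling the cells of the design in part (a) by $f$ gives such a $\nu$, with at most $K$ cells and best case exactly $b(\nu)$. This proves the formula.

Fix $k\le K$ and $f\in\A^k$, and let $\mu$ range over positive probability vectors in $\mathbb{R}^k$. We have $f\mu\in\OO$ if and only if some $P\ge0$ with marginals $\mu$ and $p$ satisfies
\begin{equation}\label{eq:obey}
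\sum_yP(x,y)\big(u(f(x),y)-u(a,y)\big)\ge0\quad\text{for all }x,a,
\end{equation}
strictly whenever $a$ precedes $f(x)$. Eliminating $P$ describes this set of $\mu$ by finitely many weak and strict linear inequalities. In the same way, $b(f\mu)$ is a minimum and $w(f\mu)$ a maximum of finitely many affine functions of $\mu$.

Form the arrangement of the following hyperplanes, over all $f$: the boundaries of these inequalities, the hyperplanes on which two of these affine functions agree, and the coordinate hyperplanes. On each relatively open face of the arrangement inside the open simplex, $\lv$ and $\uv$ are affine. The closure of the set of payoff pairs is thus a finite union of polytopes, each of whose points is limit-implemented from within a face. So the frontier is a finite chain with limit-implemented vertices.

The design with one cell of mass $p_y$ for each type attains the full-information payoff, which identifies the upper end of the chain. For the other end, suppose $n\ge2$, let $\rho=\min_yp_y$, and let $P$ attain the best case of a design $\mu$. Then $P'=(\mu\otimes p-\rho P)/(1-\rho)$ is admissible, so
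\[
(1-\rho)\lv+\rho\uv\le(1-\rho)U(P,P')+\rho U(P,P)=U(P,\mu\otimes p)\le d.
\]
Together with $\lv\le d$, this shows that the chain ends at $D$. The statement about subgroups follows by maximizing $\Lambda_\alpha$ in each subgroup as $\alpha$ increases from $0$ to $1$.

\subsection{Part (c)}
Let $N=\lfloor K/2\rfloor\le n-1$. We construct a problem with $N+1$ types and $K$ actions. It can be enlarged to $n$ types and $m$ actions, without changing any payoff pair, by splitting a type into identical copies and adding strictly dominated actions.

The types are $0,\dots,N$, with $p_k=\delta^k$ for $k\ge1$. Action $0$ pays zero. For each $k\ge1$ there are two further actions, with
\[
u(a_k,y)=\frac{\one\{y=k\}}{p_k}-1,\qquad u(a_k^+,y)=\frac{5\cdot\one\{y=k\}-2}{p_k}.
\]
If $K$ is even, delete $a_N$. Put $z_k^*=1$ if $a_k$ is present and $z_k^*=2$ otherwise, and let $z^*=\sum_kz_k^*$. Let $\eps=1/(4N)$, so that $\eps z^*\le1/2$. We use the objective
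\[
\Psi=\uv+(1+\eps)\lv,
\]
which is a positive multiple of some $\Lambda_\alpha$. Asymptotic notation refers to $\delta\to0$ with $N$ fixed. Action $a_k^+$ is taken only if type $k$ has probability at least $2/5$, and so only on cells of mass at most $5p_k/2$.

\subsubsection{A good design with $K$ cells}
For each $k$, take a \emph{small cell} of mass $z_k^*p_k/2$ and, if $a_k$ is present, a second cell of mass $3p_k$. The remaining patients form the \emph{pool}.

Fill small cell $k$ with type $k$ and use $a_k^+$ there. Put the rest of type $k$ in the second cell and use $a_k$ there. Use action $0$ in the pool. This gives $\uv\ge N+z^*-o(1)$.

Now consider any report. Outside the pool, the actions $a_j$ lose $o(1)$ in total. Action $a_j^+$ can be taken only on small cell $j$, where it loses at most $z_j^*$, and on cells with index $k>j$, where it loses $O(\delta)$. The pool receives $0$ or some $a_j$. In the latter case it loses at most $1\le z_j^*$. But then type $j$ has reported probability at least $p_j$ in the pool, which leaves mass only $O(\delta)p_j$ of that type elsewhere. So small cell $j$ does not receive $a_j^+$. In either case $\lv\ge-z^*-o(1)$, and therefore
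\begin{equation}\label{eq:good}
\Psi\ge N-\eps z^*-o(1).
\end{equation}

\subsubsection{Every equally good design has at least $K$ cells}
Take any sequence $\delta\to0$ and designs that satisfy \eqref{eq:good}. Fix a best-case distribution $P^*$, truthfully reported, and merge cells by the action taken. This preserves \eqref{eq:good}.

Let the $a_k^+$-cell have mass $z_kp_k/2$ and contain mass $\sigma_k^+p_k$ of type $k$. Let the $a_k$-cell have mass $\nu_k$ and contain mass $\sigma_kp_k$ of type $k$. These quantities are zero for absent cells, and $z_k\le5$. Then
\begin{equation}\label{eq:gain}
\uv=\sum_k(\sigma_k-\nu_k+5\sigma_k^+-z_k)=N+\sum_kz_k-W,
\end{equation}
where
\[
W=\sum_k\big[(1-\sigma_k-\sigma_k^+)+\nu_k+2(z_k-2\sigma_k^+)\big].
\]
Each of the three terms in the bracket is nonnegative. Reporting $P^*$ when cells and types are in fact independent gives
\begin{equation}\label{eq:lie1}
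\lv\le-\sum_kz_k+o(1).
\end{equation}
By \eqref{eq:good}--\eqref{eq:lie1}, $W\le1/2+o(1)$. So for small $\delta$ we have $\sigma_j+\sigma_j^+>0$ for every $j$, and the $0$-cell has mass $\nu_0=1-\sum_{k\ge1}\nu_k-o(1)\ge1/3$.

Fix $j$ with $a_j$ present, and consider the following report.
\begin{itemize}
\item For each $k\notin\{0,j\}$, the $a_k^+$-cell contains mass $\sigma_k^+p_k$ of type $k$ and otherwise type $0$. Call all other cells \emph{free}.
\item For each $k\notin\{0,j\}$, the rest of type $k$ is spread over the free cells in proportion to their masses.
\item All of type $j$ is in the $0$-cell. Type $0$ fills the remaining space.
\end{itemize}
This is admissible for small $\delta$. The free cells have total mass $M>\nu_0$, because $\sigma_j+\sigma_j^+>0$. In the $0$-cell, $a_j$ pays $1/\nu_0-1>0$, every other $a_k$ pays at most $1/M-1$, and every $a_k^+$ has a negative payoff. So $a_j$ is taken there.

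For $k\ne j$, the $a_k^+$-cell still receives $a_k^+$: the payoffs of $0$, $a_k$ and $a_k^+$ are as under $P^*$, and all other payoffs are negative. No cell other than the $0$-cell receives $a_j$ or $a_j^+$.

Let the true distribution put masses $\sigma_jp_j$ and $\sigma_j^+p_j$ of type $j$ in the $a_j$-cell and the $a_j^+$-cell, and all other patients of nonzero type in the $0$-cell. The $0$-cell then contributes $1-\sigma_j-\sigma_j^+-\nu_0\le W-1+o(1)$. For $k\ne j$, the $a_k^+$-cell contributes $-z_k$. Every other cell contributes at most zero. Hence
\begin{equation}\label{eq:lie2}
\lv\le-\sum_kz_k-(1-z_j-W)+o(1).
\end{equation}

Let $\theta$ be the largest of $W$ and the numbers $1-z_j$ with $a_j$ present. Then \eqref{eq:lie1} and \eqref{eq:lie2} give $\lv\le-\sum_kz_k-(\theta-W)+o(1)$. With \eqref{eq:gain},
\begin{equation}\label{eq:upper}
\Psi\le N-\eps\sum_kz_k-\theta+o(1).
\end{equation}
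Moreover $z_k\ge z_k^*(1-\theta)$ for all $k$. This holds by definition if $a_k$ is present. Otherwise $\sigma_k=0$, so $z_k\ge2\sigma_k^+\ge2(1-W)$. It follows that $\Psi\le N-\eps z^*-\theta/2+o(1)$, and \eqref{eq:good} forces $\theta\to0$.

Thus $\liminf z_k\ge z_k^*$, while \eqref{eq:good} and \eqref{eq:upper} give $\limsup\sum_kz_k\le z^*$. So $z_k\to z_k^*$. Since $W\to0$, we get $\sigma_k^+\to z_k^*/2$, $\nu_0\to1$, and $\sigma_k\to1/2$ whenever $a_k$ is present. Eventually all $K$ actions are used, so the design has at least $K$ cells.

If (c) failed for a sequence $\delta\to0$, designs with fewer than $K$ cells would come within $\delta$ of the good design. They would satisfy \eqref{eq:good}, a contradiction. \qed

\section{Proof of Theorem \ref{thm:complexity}}

It suffices to treat one subgroup.

\subsection{Part (a)}
Now $K$ is bounded, so there are polynomially many maps $f\in\A^k$ with $k\le K$. We show that the eliminations in Appendix \ref{app:polygon} take polynomial time.

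If $n$ is bounded, $P$ has boundedly many entries, and Fourier--Motzkin elimination of boundedly many variables takes polynomial time. If $m$ is bounded, $P$ matters only through the vector
\[
\Big(\sum_yP(x,y),\ \Big(\sum_yP(x,y)u(a,y)\Big)_{a\in\A}\Big)_{x\le k}\in\mathbb{R}^{k(m+1)}.
\]
As $P$ ranges over distributions with type marginal $p$, this vector ranges over a Minkowski sum of $n$ polytopes, each with at most $k$ vertices. In fixed dimension, the vertices of a Minkowski sum of polytopes given by their vertices can be computed in polynomial time \citep{GS93}. Hence so can a description by inequalities. Again only boundedly many variables remain to be eliminated.

The resulting arrangement has polynomially many hyperplanes in bounded dimension. Its faces, their vertices, and the affine map $(\lv,\uv)$ on each face can be listed in polynomial time. Evaluating each map at the vertices of the closure of its face, and taking a planar convex hull, gives the frontier.

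\subsection{Part (b)}

\subsubsection{Membership}
For a rational polyhedron, the encoding length needed for each defining inequality and the encoding length needed for each generating point or ray are polynomially related \citep[Theorem 10.2]{S86}. Projections of the systems in Appendix \ref{app:polygon} are therefore described by inequalities that each have polynomial length. For the strict inequalities in \eqref{eq:obey}, introduce a common slack variable, project, and then eliminate that one variable subject to its being positive.

Suppose some design has $\Lambda_\alpha>d$. By Theorem \ref{thm:main}(a), we may take it to have at most $m$ cells. The part of its face on which $\Lambda_\alpha>d$ is defined by weak and strict inequalities of polynomial length, so it contains a rational $\mu$ of polynomial length. The question thus asks for such a $\mu$ and a map $f$ such that, for every map $f'$, either $f'\mu\notin\OO$ or $\alpha w(f'\mu)+(1-\alpha)b(f\mu)>d$. This last condition is checked by linear programming.

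\subsubsection{A covering problem}
A \emph{covering instance} has items $k=1,\dots,N$ with positive integer rewards $r_k$, and elements $e$ with positive integer weights $\omega_e$. Each item has one or two \emph{options}, which are sets of elements. If it has two, neither contains the other. For a set $S$ of items, let $r(S)=\sum_{k\in S}r_k$. Let $\cov(S)$ be the largest weight of a union formed by choosing one option for each item in $S$.

\begin{lemma}\label{lem:cover}
It is $\Sigma_2^p$-hard to distinguish instances in which $r(S)\ge\cov(S)+1$ for some $S$ from instances in which $r(S)\le\cov(S)-1$ for every nonempty $S$.
\end{lemma}

\begin{proof}
Take a formula in conjunctive normal form whose variables are divided into outer and inner ones. It is $\Sigma_2^p$-complete to decide whether some assignment of the outer variables leaves the formula unsatisfiable \citep{St76}. Let there be $L$ variables and $J$ clauses, and put $M=2J$.

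Each clause is an element of weight $2$. Write $C(v)$ and $C(\neg v)$ for the sets of clauses that contain these literals. One further element, of weight $(L-1)M+1$, is added to every option below.
\begin{itemize}
\item An inner variable $v$ has private elements $e^+,e^-$ of weight $M$. It has one item, with reward $2M$ and options $\{e^+\}\cup C(v)$ and $\{e^-\}\cup C(\neg v)$.
\item An outer variable $v$ has private elements $e^+,e^-,e'$ of weight $2M$. It has two \emph{literal items} with reward $M$, whose only options are $\{e^+\}\cup C(v)$ and $\{e^-\}\cup C(\neg v)$ respectively. It also has an \emph{auxiliary item}, with reward $4M$ and options $\{e^+,e^-\}$ and $\{e'\}$.
\end{itemize}

The \emph{surplus} of a variable is the reward of its items in $S$ minus the largest private weight they can cover. For an inner variable it is $M$ if its item is in $S$, and $0$ otherwise. For an outer variable with zero, one or two literal items in $S$, it is $0$, $M$ or $0$ if the auxiliary item is in $S$. Without the auxiliary item it is at most $0$.

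The option chosen at an inner item does not affect the private weight covered, and the option chosen at an auxiliary item does not affect the clauses covered. So for nonempty $S$,
\[
r(S)-\cov(S)=\text{total surplus}-(L-1)M-1-2\sat(S),
\]
where $\sat(S)$ is the largest number of clauses that $S$ can cover. This is at most $-1$ unless every surplus equals $M$. The sets $S$ for which every surplus equals $M$ correspond exactly to the assignments of the outer variables. For such a set the expression is $2J-1-2\sat(S)$. It equals $-1$ if the inner variables can satisfy the formula, and is at least $1$ otherwise.
\end{proof}

\subsubsection{The decision problem}
Given a covering instance, put
\[
\beta=1-\alpha,\quad B=\sum_kr_k+\sum_e\omega_e,\quad \eps=\frac{\alpha\beta}{2B},\quad\delta=\frac{\beta}{10B},\quad\eta=\delta^{N+2},
\]
and let $\gamma_k=1+\eps r_k/\beta\le2$. Each item $k$ is a type with probability $p_k=\delta^k$. Each element is a type with probability $\eta$. Type $0$ has the remaining probability, which exceeds $1/2$.

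Action $0$ pays zero. For each option $O$ of item $k$, there is an action $(k,O)$ with
\[
u((k,O),y)=\frac{\gamma_k\one\{y=k\}-\beta}{p_k}-\frac{\eps}{\alpha\eta}\sum_{e\in O}\omega_e\one\{y=e\}.
\]
All these numbers have polynomial length. An action of item $k$ is taken only on cells of mass at most $2p_k/\beta$, which is less than both $p_k/\delta$ and $1/2$. In particular $d=0$.

\subsubsection{If $r(S)\ge\cov(S)+1$, then distrust is not optimal}
Take a cell of mass $p_k$ for each $k\in S$, and pool the other patients. Filling cell $k$ with type $k$ gives
\[
\uv\ge\alpha|S|+\eps r(S)/\beta.
\]
Under any report, the pool receives action $0$, and cell $k$ receives $0$ or an action of an item $j\le k$. The first term of $u$ costs at most $\beta$ on cell $k$ if $j=k$, and at most $\beta\delta$ if $j<k$. The second term costs at most $\eps/\alpha$ times the weight of the union of the options used.

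If every cell $k$ receives an action of item $k$, the payoff is thus at least $-\beta|S|-\eps\cov(S)/\alpha$. Otherwise it is at least $-\beta|S|+\beta(1-\delta)-\eps B/\alpha\ge-\beta|S|$. Hence $\Lambda_\alpha\ge\eps(r(S)-\cov(S))>0$.

\subsubsection{In the other case of Lemma \ref{lem:cover}, distrust is optimal}
A design with $\uv=0$ has $\Lambda_\alpha\le0$, so take one with $\uv>0$. Let $x_kp_k$ be the mass that receives actions of item $k$ in its best case. Put $\hat x_k=\min\{x_k,1\}$ and $I=\{k:\gamma_k\hat x_k>\beta x_k\}$. Then $I$ is nonempty and
\[
\uv\le\sum_{k\in I}(\gamma_k\hat x_k-\beta x_k).
\]
Merge the cells into a block of mass $x_kp_k$ for each $k\in I$, and a pool. The pool has mass at least $1-\sum_k2p_k/\beta>1/2$, so it always receives action $0$. Let
\[
\xi=\max_{k\in I}\hat x_k>0,\qquad S=\{k\in I:\hat x_k\ge\delta\xi\}.
\]
Choose options $O_k$ for $k\in I$ so that those with $k\in S$ attain $\cov(S)$.

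Let the AI report that block $k$ contains mass $\hat x_kp_k$ of type $k$ and otherwise type $0$. The actions of item $k$ are then strictly better in that block than all other actions. If item $k$ has a second option $O'$, replace a sufficiently small part of the block by an element of $O'\setminus O_k$. Report all remaining patients in the pool. Block $k$ now receives $(k,O_k)$.

For each element of $\bigcup_{k\in S}O_k$, let the true distribution put mass $\xi\eta$ of it in one block $k\in S$ whose option contains it. There is room, because $B\xi\eta\le\delta\xi p_k$. Fill the rest of every block with type $0$, and put everyone else in the pool. This gives
\[
\lv\le-\beta\sum_{k\in I}x_k-\eps\xi\cov(S)/\alpha.
\]
Since $\beta\gamma_k=\beta+\eps r_k$ and $\hat x_k\le x_k$,
\[
\Lambda_\alpha\le\eps\sum_{k\in I}r_k\hat x_k-\eps\xi\cov(S)\le\eps\xi\big(r(S)+\delta B-\cov(S)\big)<0.
\]
With Lemma \ref{lem:cover}, this proves (b).

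\subsection{Part (c)}
By \citet{P94}, there is $\gamma>0$ for which the following is NP-hard. Given a family of triples on $3k$ points, distinguish the case in which $k$ of the triples are disjoint from the case in which at most $(1-3\gamma)k$ are. We may assume that $k$ exceeds any given constant.

If $k$ triples cover $3k-j$ points, at most $j$ of them meet an earlier one, so $k-j$ of them are disjoint. In the second case, therefore, any $k$ triples cover at most a fraction $1-\gamma$ of the points.

Let a type be a uniformly distributed pair $(y,z)$, where $y$ is a point and $z\in\{1,\dots,4k\}$. An action is a pair $(T,j)$, where $T$ is a triple in the family and $j\in\{1,\dots,4k\}$. It pays $\one\{y\in T\}-\one\{z=j\}$.

In the first case, take $k$ equal cells. Matching them to the disjoint triples gives $\uv\ge1-1/(4k)$. At most $k$ values of $j$ are used under any report, so $\lv\ge-1/4$. Thus $\lv+\uv\ge3/4-1/(4k)$.

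In the second case, take any design. Let $t_1k$ be the number of cells with mass at least $1/(4k)$. Bundle the other cells greedily into $t_2k$ blocks with masses in $[1/(4k),1/(2k))$, leaving mass less than $1/(4k)$. Put $t=t_1+t_2$.

The triples used on the large cells cover a fraction of the points that is at most $t_1$, and also at most $1-\gamma+(t-1)^+$. The blocks have total mass at most $t_2/2$. Averaging the two bounds on coverage gives
\[
\uv\le\min\Big\{1,\ \frac{t+1-\gamma+(t-1)^+}{2}\Big\}+\frac1{4k}.
\]

Merge the leftover mass into any large cell or block. This leaves $G=tk\le4k$ groups, with masses $\mu_i\ge1/(4k)$. If $G\ge2$, let the AI report that $y$ is independent of the group and of $z$, and that
\[
\Pr(\text{group }i,\ z)=\frac{\mu_i}{4k}+\rho\,\one\{z\le G\}\Big(\frac1G-\one\{z=i\}\Big)
\]
for a small $\rho>0$. This report is admissible and makes the designer choose $j=i$ in group $i$. Let the true distribution keep $y$ independent and put every patient with $z=i\le G$ in group $i$. Then $\lv\le1/k-t/4$. For $G=1$, the same bound follows from $\lv\le d=3/(4k)$.

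Adding the bounds gives $\lv+\uv\le3/4-\gamma/8+5/(4k)$ for every $t$. For large $k$, the values of $\sup_\mu\Lambda_{1/2}$ in the two cases differ by at least $\gamma/20$. So we may take $\eps_0=\gamma/50$. \qed

\begin{thebibliography}{99}

\bibitem[Berker et al.(2026)]{B26}
R. E. Berker, I. Anagnostides, E. Tewolde, B. H. Zhang, T. Sandholm and V. Conitzer (2026). What you earn from what you learn: Characterization and complexity of the value of information. arXiv:2610.19488.

\bibitem[Doval et al.(2024)]{DELZ24}
L. Doval, R. Eilat, T. Liu and Y. Zhou (2024). Revealed information. arXiv:2411.13293.

\bibitem[Dughmi and Xu(2016)]{DX16}
S. Dughmi and H. Xu (2016). Algorithmic Bayesian persuasion. \emph{Proceedings of the 48th ACM Symposium on Theory of Computing}.

\bibitem[Dworczak and Smolin(2026)]{DS26}
P. Dworczak and A. Smolin (2026). Robust trust. arXiv:2602.09490.

\bibitem[Fudenberg and Liang(2025)]{FL25}
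D. Fudenberg and A. Liang (2025). Friend or foe: Delegating to an AI whose alignment is unknown. arXiv:2509.14396, September 2025.

\bibitem[Fudenberg and Liang(2026)]{FL26}
D. Fudenberg and A. Liang (2026). Friend or foe: Delegating to an AI whose alignment is unknown. Working paper, versions of April 20 and June 26, 2026.

\bibitem[Gritzmann and Sturmfels(1993)]{GS93}
P. Gritzmann and B. Sturmfels (1993). Minkowski addition of polytopes: Computational complexity and applications to Gr\"obner bases. \emph{SIAM Journal on Discrete Mathematics} 6, 246--269.

\bibitem[Guo and Spiess(2026)]{GS26}
Y. Guo and J. Spiess (2026). Algorithmic feature highlighting for human-AI decision-making. arXiv:2604.22236.

\bibitem[Kamenica and Gentzkow(2011)]{KG11}
E. Kamenica and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

\bibitem[Lin and Liu(2024)]{LL24}
X. Lin and C. Liu (2024). Credible persuasion. \emph{Journal of Political Economy} 132.

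\bibitem[Petrank(1994)]{P94}
E. Petrank (1994). The hardness of approximation: Gap location. \emph{Computational Complexity} 4, 133--157.

\bibitem[Schrijver(1986)]{S86}
A. Schrijver (1986). \emph{Theory of Linear and Integer Programming}. Wiley.

\bibitem[Stockmeyer(1976)]{St76}
L. J. Stockmeyer (1976). The polynomial-time hierarchy. \emph{Theoretical Computer Science} 3, 1--22.

\end{thebibliography}

\end{document}
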